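\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{latexsym,amsthm,amsmath,amssymb,url}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Fourier Dimension of Sparse Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Boolean function $f:\F^n\to\{-1,1\}$ has a unique expansion as a real linear combination of parities. The number $s$ of parities that occur is the {\em Fourier sparsity} of $f$, and the dimension of their span is its {\em Fourier dimension}. The address function has dimension at least $\sqrt s$, and Sanyal (ICALP 2015) proved that the dimension is always $O(\sqrt s\log s)$. We close this gap by proving that the dimension is $O(\sqrt s)$. Equivalently, an XOR function of rank $s$ has deterministic one-way communication complexity $O(\sqrt s)$.

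More precisely, we show that the dimension is $O(M\log(2s/M^2))$, where $M\le\sqrt s$ is the spectral norm of $f$. It follows that the dimension is $O(\sqrt{s\delta}\log(1/\delta))$ if $f$ equals $-1$ on a fraction $\delta\in(0,1/2]$ of its inputs, which improves the bound $O(\sqrt{s\delta}\log s)$ of Chakraborty {\em et al.} (FSTTCS 2021). All three bounds are tight up to constant factors. The proof extends an argument from the study of {\sc MaxSat} and {\sc MaxLin2} parameterized above average.
\end{abstract}

\section{Introduction}

Fourier expansion is a basic tool in complexity theory, learning theory and the design of algorithms for constraint satisfaction. Every function $f:\F^n\to\mathbb{R}$ can be written in exactly one way as
$$f=\sum_{\alpha\in\F^n}\hat f(\alpha)\chi_\alpha,\quad\mbox{where }\chi_\alpha(x)=(-1)^{\alpha\cdot x}.$$
Let $A=\{\alpha:\hat f(\alpha)\ne0\}$. The {\em sparsity} of $f$ is $s=|A|$, its {\em spectral norm} is $M=\sum_\alpha|\hat f(\alpha)|$, and its {\em dimension} $\dim f$ is the dimension of the span of $A$. Thus, $\dim f$ is the least number of parities of the input that together determine $f$. Clearly $\dim f\le s$, and for real-valued functions equality can hold. Here we ask how large $\dim f$ can be when $f$ is {\em Boolean}, i.e., takes values in $\{-1,1\}$.

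Sparsity and dimension of Boolean functions were studied in property testing by Gopalan {\em et al.} \cite{GOSSW}. They also have a meaning in communication complexity. The matrix of the XOR function $f(x+y)$ has rank $s$, and its deterministic one-way communication complexity is $\dim f$, see Montanaro and Osborne \cite{MO}.

The address function, in which $a$ bits select one of $2^a$ further bits as the output, has sparsity $4^a$ and dimension at least $2^a$. Sanyal \cite{San} showed that this example is nearly extremal: every nonconstant Boolean function with $s\ge2$ satisfies $\dim f=O(\sqrt s\log s)$. Chakraborty {\em et al.} \cite{CMMMPS} refined his bound to $O(\sqrt{s\delta}\log s)$, where $\delta$ is the fraction of inputs on which $f=-1$. To our knowledge, these are the best bounds available. It is known that $O(\sqrt s)$ parities suffice if they may be queried adaptively \cite{MS}, but this does not bound the dimension. So the following problem has remained open.

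\begin{quote}
\textsc{Dimension versus Sparsity}\\ \nopagebreak
\emph{Question:} Is there a constant $c$ such that every Boolean function of sparsity $s$ has dimension at most $c\sqrt s$?
\end{quote}

{\bf New Results.} We answer the question in the affirmative. In Theorem \ref{thm:main} we prove that every Boolean function satisfies $\dim f=O(M\log(2s/M^2))$. We deduce that $\dim f=O(\sqrt s)$, and that $\dim f=O(\sqrt{s\delta}\log(1/\delta))$ for $0<\delta\le1/2$. Known examples, which we recall in Section \ref{sec:low}, show that none of these bounds can be improved by more than a constant factor.

Our starting point is the method used by Crowston, Gutin, Jones, Raman and Saurabh \cite{CGJRS} for {\sc MaxSat} above average. They read the Fourier expansion of the objective function as a weighted system of linear equations over $\F$, and use the fact that a system of large rank has an assignment far above average. That fact is proved in \cite{CFGJRTY} by finding a large {\em sum-free} set of equations, an idea going back to \cite{CGJKR}. For a Boolean function the rank is $\dim f$ and no value is far above average, so the method bounds $\dim f$. However, for equations of unrestricted length it loses a logarithmic factor \cite{CGJKR}, even when all weights are equal.

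In Section \ref{sec:str} we extend the sum-free argument from single equations to groups of equations. A group of $q$ equations of equal weight contributes $\sqrt q$ times as much as one equation, so groups of rank much less than $\sqrt q$ give a saving. We use this to deal with such groups in advance, at a total cost of $O(M)$ dimensions. In Section \ref{sec:up} we follow Sanyal \cite{San} in enlarging a subspace step by step, using a lemma of Tsang {\em et al.} \cite{TWXZ}, until it contains $A$. After the preparation of Section \ref{sec:str}, the cost of this process is bounded by a geometric series.

Two further tools are classical. The proof of Lemma \ref{lem:excess} uses a variant of Riesz products, and that of Lemma \ref{lem:rank} adapts the moment argument behind Chang's lemma \cite{Cha}. We were also guided by Chiarelli, Hatami and Saks \cite{CHS}, who removed a similar logarithmic factor from the bound on the number of relevant variables of a Boolean function of given degree. Section \ref{sec:disc} lists some open problems. \\

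{\bf Basics on Fourier Analysis.} Logarithms are to base 2. Expectations over vector spaces are uniform, and $\|g\|_p=(\E|g|^p)^{1/p}$. From now on $f$ is Boolean, and $A$, $s$ and $M$ are as above. For $X\subseteq\F^n$, let
$$f_X=\sum_{\alpha\in X}\hat f(\alpha)\chi_\alpha,\qquad w(X)=\sum_{\alpha\in X}|\hat f(\alpha)|,\qquad \mu(X)=\sum_{\alpha\in X}\hat f(\alpha)^2.$$
We call $w(X)$ the {\em weight} and $\mu(X)$ the {\em mass} of $X$. We have $|f_X(x)|\le w(X)$ for all $x$. By Parseval's identity, $\E f_X^2=\mu(X)$ and $\mu(A)=1$. By the Cauchy--Schwarz inequality, $w(X)\le\sqrt{s\mu(X)}$, and in particular $M\le\sqrt s$.

Let $V$ be a subspace of $\F^n$ and let $V^\perp=\{u:\alpha\cdot u=0\mbox{ for all }\alpha\in V\}$. For a coset $C$ of $V$, all the functions $\chi_\alpha$ with $\alpha\in C$ have the same restriction to $V^\perp$, which we denote by $\chi_C$. This identifies the characters of $V^\perp$ with $\F^n/V$. For $x\in\F^n$ and $u\in V^\perp$,
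\begin{equation}\label{eq:restr}
f_C(x+u)=f_C(x)\chi_C(u)\quad\mbox{and}\quad f(x+u)=\sum_{C\in\F^n/V}f_C(x)\chi_C(u).
\end{equation}
So the numbers $f_C(x)$ are the Fourier coefficients of the function $u\mapsto f(x+u)$ on $V^\perp$. If $C\subseteq X$, then $f_C(x)=\E_{u\in V^\perp}\chi_C(u)f_X(x+u)$. Since a single vector is a coset of $\{0\}$, it follows that
\begin{equation}\label{eq:mono}
|\hat f(\alpha)|\le\|f_C\|_1\le\|f_X\|_1\quad\mbox{whenever }\alpha\in C\subseteq X.
\end{equation}

\section{Lower Bound Results}\label{sec:low}

The examples in this section compose the address function with AND. They are not new, see \cite{CMMMPS}, and we include the short calculation to show that our bounds are tight.

\begin{proposition}\label{prop:low}
For all integers $a\ge0$ and $b\ge1$ there is a Boolean function $f$ with $s\le2^{2a+b}$, $M\le2^{a+1}+1$, $\delta=2^{-b}$ and $\dim f\ge2^ab$.
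\end{proposition}
\begin{proof}
The variables are $y\in\F^a$ and bits $z_{v,j}$ for $v\in\F^a$ and $1\le j\le b$. Let $H_v$ be the affine subspace given by $y=v$ and $z_{v,1}=\cdots=z_{v,b}=0$. These $2^a$ subspaces are disjoint, so $f=1-2\sum_v1_{H_v}$ is Boolean and $\delta=2^{-b}$.

Each $1_{H_v}$ has $2^{a+b}$ nonzero Fourier coefficients, including the constant one, and they all have absolute value $2^{-a-b}$. This gives the bounds on $s$ and $M$. The character $(-1)^{z_{v,j}}$ occurs in $1_{H_v}$ and in no other summand, so it occurs in $f$. Hence $\dim f\ge2^ab$.
\end{proof}

Given $M_0\ge3$ and $s_0\ge M_0^2$, take the largest $a$ with $2^{a+1}+1\le M_0$, and let $b=\lfloor\log(s_0/4^a)\rfloor$. Then $M\le M_0$, $s\le s_0$ and $\dim f\ge\frac15M_0\log(2s_0/M_0^2)$.

Given $\delta=2^{-b}$ and $s_0\ge1/\delta$, take $a=\lfloor\frac12\log(s_0\delta)\rfloor$. Then $s\le s_0$ and $\dim f\ge\frac12\sqrt{s_0\delta}\log(1/\delta)$.

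\section{Structural Results}\label{sec:str}

As in \cite{CGJRS}, regard each nonzero $\alpha\in A$ as the equation $\chi_\alpha(x)={\rm sign}\,\hat f(\alpha)$ of weight $|\hat f(\alpha)|$. A set $K\subseteq A$ is {\em sum-free} if it is linearly independent and no sum of two or more of its elements lies in $A$. The average of $f$ over the assignments satisfying all equations of such a set is $\hat f(0)+w(K)$, and over those falsifying all of them it is $\hat f(0)-w(K)$. Therefore $w(K)\le1$. Our first lemma has this inequality as a special case, in which every group $G_i$ is a single equation.

\begin{lemma}\label{lem:excess}
Let $h:\F^d\to[-1,1]$ and $G_1,\ldots,G_k\subseteq\F^d$, and let $T_i$ be the span of $\bigcup_{j\ne i}G_j$. Suppose that, for each $i$, the elements of $G_i$ are nonzero and distinct modulo $T_i$. Let $R_i>0$ satisfy $R_i^2\ge\sum_{\gamma\in G_i}\hat h(\gamma)^2$, and put $e_i(\gamma)=\sum_{\tau\in T_i\setminus\{0\}}|\hat h(\gamma+\tau)|$. Then
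$$\sum_{i=1}^k\frac1{R_i}\sum_{\gamma\in G_i}\left(\hat h(\gamma)^2-|\hat h(\gamma)|\,e_i(\gamma)\right)\le1.$$
\end{lemma}
\begin{proof}
Let $g_i=\sum_{\gamma\in G_i}\hat h(\gamma)\chi_\gamma$ and $\rho_i=\sum_{\gamma\in G_i}\hat h(\gamma)^2$. Define
$$K_i^\pm=\frac12\left(1\pm\frac{g_i}{R_i}\right)^2+\frac12\left(1-\frac{\rho_i}{R_i^2}\right)=1\pm\frac{g_i}{R_i}+\frac{g_i^2-\rho_i}{2R_i^2}.$$
The first expression shows that $K_i^\pm\ge0$. By the second, every vector in the Fourier support of $K_i^\pm-1$ is an element of $G_i$ or a sum of two distinct elements of $G_i$, and so lies outside $T_i$. On the other hand, any product $\omega$ of functions $K_j^\pm$ with $j\ne i$ has Fourier support inside $T_i$. Hence $\E[K_i^\pm\omega]=\E\omega$. By induction, every product of functions $K_j^\pm$ with distinct indices is nonnegative and has mean 1.

Let $\omega_i=\prod_{j<i}K_j^+\prod_{j>i}K_j^-$. Since $|h|\le1$, changing the signs one at a time gives
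\begin{equation}\label{eq:tele}
2\ge\E\Big[h\prod_iK_i^+\Big]-\E\Big[h\prod_iK_i^-\Big]=\sum_{i=1}^k\frac2{R_i}\E[h\omega_ig_i].
\end{equation}
We have $\hat\omega_i(0)=1$ and $|\hat\omega_i(\tau)|\le1$ for all $\tau$. Thus,
$$\E[h\omega_i\chi_\gamma]=\sum_{\tau\in T_i}\hat\omega_i(\tau)\hat h(\gamma+\tau)$$
differs from $\hat h(\gamma)$ by at most $e_i(\gamma)$. Expanding $g_i$ in (\ref{eq:tele}) proves the lemma.
\end{proof}

We will apply Lemma \ref{lem:excess} to the restrictions of $f$ described in (\ref{eq:restr}), so our groups will be sets of cosets. The next lemma supplies groups of small rank.

\begin{lemma}\label{lem:rank}
Let $L\ge16$ and $j\ge0$, and let $D\subseteq\F^n$ satisfy $\|f_D\|_1\le L/M$. Let $C_1,\ldots,C_d\subseteq D$ be cosets of a subspace $V$ which are linearly independent in $\F^n/V$. Suppose that, for every $i$,
$$2^{-j-1}w(D)<w(C_i)\le2^{-j}w(D)\quad\mbox{and}\quad\mu(C_i)\ge\frac{w(C_i)}{L^2M}.$$
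Then $d\le L^72^{j/4}$.
\end{lemma}
\begin{proof}
We may assume that $d\ge1$. Let $t=2^{-j}w(D)$, $g=\sum_if_{C_i}$ and $m=\sum_i\mu(C_i)$. Then $m\ge dt/(2L^2M)>0$.

For a random $u\in V^\perp$, the values $\chi_{C_i}(u)$ are independent uniform signs. For such signs $\epsilon_i$ and reals $a_i$, Khintchine's inequality states that $\E(\sum_i\epsilon_ia_i)^8\le105(\sum_ia_i^2)^4$. Using (\ref{eq:restr}) and $|f_{C_i}|\le t$, we obtain
$$\|g\|_8^8\le105\,\E\Big(\sum_if_{C_i}^2\Big)^4\le105(dt^2)^3m.$$
Since $|f_D|\le w(D)$, we also have $\|f_D\|_{8/7}^8\le\|f_D\|_1^7\,w(D)\le(L/M)^72^jt$. Now $m=\E[f_Dg]$, so H\"older's inequality yields
$$m^7\le105(L/M)^72^jd^3t^7.$$
Comparing this with the lower bound on $m$ gives $d^4\le105\cdot2^7L^{21}2^j\le L^{28}2^j$.
\end{proof}

Let $V\subseteq V'$ be subspaces and let $c>1$. A vector $\alpha\in A\setminus V$ {\em grows by factor $c$} from $V$ to $V'$ if $\alpha\in V'$ or $w(\alpha+V')\ge c\,w(\alpha+V)$. We call the pair $(V,V')$ an {\em $L$-step} if
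\begin{itemize}
\item $\dim V'-\dim V\le M/L^3$, and
\item there is a set $E\subseteq A\setminus V$ with $\mu(E)\ge1/L$ such that every $\alpha\in E$ satisfies $\|f_{\alpha+V}\|_1\le L/M$ and grows by factor $1+1/L$ from $V$ to $V'$.
\end{itemize}
A subspace $V$ is {\em $L$-stable} if there is no $L$-step $(V,V')$. In an $L$-step we necessarily have $V'\ne V$, so every subspace is $L$-stable when $L^3>M$.

The following lemma is the heart of the proof. It says that however a stable subspace is enlarged, a large increase in the weight of a coset $D$ forces $\|f_D\|_1$ to be large, apart from exceptions of small mass.

\begin{lemma}\label{lem:key}
Let $L\ge16$ be a power of 2, let $V$ be $L^4$-stable, and let $V\subseteq W_0\subseteq\cdots\subseteq W_N$ be subspaces. Let $X$ be the set of all $\alpha\in A\setminus V$ such that, for some $i$,
$$\|f_{\alpha+W_i}\|_1\le L/M\quad\mbox{and}\quad w(\alpha+W_i)\ge L^{100}w(\alpha+V).$$
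Then $\mu(X)\le1/(2L)$.
\end{lemma}
\begin{proof}
Suppose that $\mu(X)>1/(2L)$. We will construct an $L^4$-step starting at $V$. For a family of cosets, $\mu$ will denote the mass of its union.

Let $\cal C$ be the family of cosets $C$ of $V$ which meet $X$ and satisfy $\mu(C)\ge w(C)/(L^2M)$. The cosets violating this inequality have total mass at most $1/L^2$, so
\begin{equation}\label{eq:massC}
\mu({\cal C})>\frac1{2L}-\frac1{L^2}.
\end{equation}
Any two cosets of the subspaces $W_0,\ldots,W_N$ are disjoint or nested. Among those cosets $D$ with $\|f_D\|_1\le L/M$, let $\cal D$ consist of the inclusion-maximal ones. The members of $\cal D$ are pairwise disjoint. Each $C\in\cal C$ lies in some $D\in\cal D$ with $w(D)\ge L^{100}w(C)>0$, and $\|f_C\|_1\le L/M$ by (\ref{eq:mono}).

For $D\in\cal D$ and an integer $j\ge100\log L$, form the group
$$G=\{C\in{\cal C}:\ C\subseteq D,\ 2^{-j-1}w(D)<w(C)\le2^{-j}w(D)\}.$$
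The nonempty groups partition $\cal C$, and we discard the empty ones. Put $R_G=2^{-j/2}w(D)$, so that $\sum_{C\in G}w(C)^2\le R_G^2$. Let $d_G$ be the rank of $G$ in $\F^n/V$. By Lemma \ref{lem:rank},
\begin{equation}\label{eq:cost}
\sum_GR_Gd_G\le\sum_{D\in\cal D}w(D)\sum_{j\ge100\log L}L^72^{-j/4}\le7ML^{-18}.
\end{equation}

Select each group $G$ independently with probability $p_G=\min\{1,L^2R_G\}$. Let $T$ be the span of $V$ and all cosets in selected groups. Let $T_G\subseteq T$ be the span of $V$ and all cosets in selected groups other than $G$.

Say that $C\in\cal C$ is {\em isolated} with respect to a subspace $U\supseteq V$ if $C\not\subseteq U$ and $w(C+U)<(1+L^{-4})w(C)$. Such a coset is also isolated with respect to every subspace between $V$ and $U$. Two distinct isolated cosets cannot be congruent modulo $U$, since each would have smaller weight than the other. Let $G'$ and $G''$ be the sets of cosets in $G$ which are isolated with respect to $T_G$ and $T$, respectively. Then $G''\subseteq G'$.

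Fix the selection and a point $x$. By the above remarks, Lemma \ref{lem:excess} applies to the function $u\mapsto f(x+u)$ on $V^\perp$, the sets $G'$ for selected $G$, and the numbers $R_G$. Every coset $C'$ of $V$ has $|f_{C'}(x)|\le w(C')$, so the term $e_i$ belonging to $C\in G'$ is at most $w(C+T_G)-w(C)<L^{-4}w(C)$. Thus,
$$\sum_{G\ {\rm selected}}\frac1{R_G}\sum_{C\in G'}\left(f_C(x)^2-|f_C(x)|\,L^{-4}w(C)\right)\le1.$$
For $C\in\cal C$ we have $\|f_C\|_1L^{-4}w(C)\le w(C)/(L^3M)\le\mu(C)/2$. Averaging over $x$ therefore gives
$$\sum_{G\ {\rm selected}}\frac{\mu(G')}{R_G}\le2.$$

Now take the expectation over the selection. The set $G'$ is independent of whether $G$ is selected, so $\sum_G(p_G/R_G)\,\E\mu(G')\le2$. If $p_G=1$ then $G''$ is empty, and otherwise $p_G/R_G=L^2$. Hence $\E\sum_G\mu(G'')\le2/L^2$. Also, by (\ref{eq:cost}),
$$\E[\dim T-\dim V]\le\sum_Gp_Gd_G\le7ML^{-16}.$$
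By Markov's inequality, there is a selection for which both
$$\sum_G\mu(G'')\le6/L^2\quad\mbox{and}\quad\dim T-\dim V\le21ML^{-16}\le M/L^{12}.$$

For this selection, let $E$ consist of the elements of $A$ in those cosets of $\cal C$ which are not isolated with respect to $T$. By (\ref{eq:massC}), $\mu(E)>1/(2L)-7/L^2\ge L^{-4}$. Every $\alpha\in E$ lies outside $V$, satisfies $\|f_{\alpha+V}\|_1\le L/M\le L^4/M$, and grows by factor $1+L^{-4}$ from $V$ to $T$. So $(V,T)$ is an $L^4$-step, a contradiction.
\end{proof}

Lemma \ref{lem:key} also shows that stable subspaces can be reached cheaply. For $k\ge1$, let $L_k=2^{4^k}$, so that $L_1=16$ and $L_{k+1}=L_k^4$.

\begin{lemma}\label{lem:stable}
There are subspaces $V_1\supseteq V_2\supseteq\cdots$ such that $V_k$ is $L_k$-stable for every $k$, and $\dim V_1\le51M$.
\end{lemma}
\begin{proof}
Put $V_k=\{0\}$ whenever $L_k^3>M$. For the remaining values of $k$, in decreasing order, start from $V_{k+1}$, make $L_k$-steps for as long as possible, and call the resulting subspace $V_k$. Each step increases the dimension, so this terminates and $V_k$ is $L_k$-stable.

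Fix such a $k$ and write $L=L_k$. Let $V_{k+1}=W_0\subset\cdots\subset W_N=V_k$ be the subspaces visited, and let $E_i$ be the set witnessing the step $(W_i,W_{i+1})$. Let $X$ be the set of Lemma \ref{lem:key} for $V=V_{k+1}$. Then $\mu(E_i\setminus X)\ge1/(2L)$ for every $i$.

Suppose that $\alpha\notin X$ belongs to $r\ge1$ of these sets, the last being $E_i$. Then $\alpha\notin W_i$ and $\|f_{\alpha+W_i}\|_1\le L/M$, so
$$(1+1/L)^{r-1}\le\frac{w(\alpha+W_i)}{w(\alpha+W_0)}<L^{100}.$$
As $(1+1/L)^L\ge2$, it follows that $r\le100L\log L$. Therefore
$$\frac N{2L}\le\sum_i\mu(E_i\setminus X)\le100L\log L,$$
and $\dim V_k-\dim V_{k+1}\le NM/L^3\le200M(\log L)/L$. Summing over $k$, we get $\dim V_1\le200M\sum_{k\ge1}4^k2^{-4^k}\le51M$.
\end{proof}

\section{Upper Bound Results}\label{sec:up}

In this section we enlarge $V_1$ until it contains $A$. For a Boolean function $h$, let $\ell(h)=\sum_{\gamma\ne0}|\hat h(\gamma)|$. If $h$ is nonconstant then $\ell(h)\ge1$, because both $1$ and $-1$ are within distance $\ell(h)$ of $\hat h(0)$. The next lemma and its argument are due to Tsang {\em et al.} We give the proof to fix the constant.

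\begin{lemma}[\cite{TWXZ}]\label{lem:twxz}
Every nonconstant Boolean function $h$ is constant on an affine subspace of codimension at most $3\ell(h)$.
\end{lemma}
\begin{proof}
Let $\ell_0=\ell(h)$. Negating $h$ if necessary, assume that $\hat h(0)\ge0$. While $h$ is nonconstant, choose $\beta\ne0$ maximizing $a=|\hat h(\beta)|$, translate the argument so that $\hat h(\beta)=a$, and restrict $h$ to the hyperplane $\chi_\beta=1$. The new coefficients are $\hat h(\gamma)+\hat h(\gamma+\beta)$, one for each pair $\{\gamma,\gamma+\beta\}$. So $\hat h(0)$ increases by $a$, and $\ell(h)$ does not increase.

If $\hat h(0)<1/2$, then $3/4<\sum_{\gamma\ne0}\hat h(\gamma)^2\le a\ell_0$. Hence there are at most $2\ell_0/3+1$ iterations of this kind.

Let $\hat h(0)\ge1/2$. Since $h^2=1$, the products $\hat h(\gamma)\hat h(\gamma+\beta)$ sum to zero over all pairs. The pair $\{0,\beta\}$ contributes at least $a/2$, so the negative products have total absolute value at least $a/2$. Their factors are at most $a$ in absolute value, so the sum of $\min\{|\hat h(\gamma)|,|\hat h(\gamma+\beta)|\}$ over the corresponding pairs is at least $1/2$. Thus, $\ell(h)$ drops by at least 1, and there are at most $\ell_0$ iterations of this kind.

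The total is at most $5\ell_0/3+1\le3\ell_0$.
\end{proof}

Sanyal \cite{San} applies this result to a restriction of $f$ and counts the cosets that merge. We instead charge the cost to the cosets whose weight doubles.

\begin{lemma}\label{lem:double}
Let $V$ be a subspace with $A\not\subseteq V$. Then there are a subspace $V'\supsetneq V$ and a set $E\subseteq A\setminus V$ such that every element of $E$ grows by factor 2 from $V$ to $V'$, and
$$\dim V'-\dim V\le48\sum_{\alpha\in E}\frac{\hat f(\alpha)^2}{\|f_{\alpha+V}\|_1}.$$
\end{lemma}
\begin{proof}
In this proof, $C$ ranges over the cosets of $V$ which meet $A$ and differ from $V$. Let $t_C=\mu(C)/\|f_C\|_1$. Let $\lambda(x)=\sum_C|f_C(x)|$, and let $\lambda'(x)$ be the sum of those terms for which $|f_C(x)|>4t_C$. Each such term is at most $f_C(x)^2/(4t_C)$, so
$$\E\lambda'\le\sum_C\frac{\mu(C)}{4t_C}=\frac14\E\lambda.$$
As $\E\lambda>0$, we can fix $x$ with $\lambda(x)>0$ and $\lambda'(x)\le\lambda(x)/4$.

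By (\ref{eq:restr}), the function $h(u)=f(x+u)$ on $V^\perp$ has $\ell(h)=\lambda(x)$. Lemma \ref{lem:twxz} gives a subspace $V'\supsetneq V$ with $\dim V'-\dim V\le3\lambda(x)$, and a point $x'\in x+V^\perp$, such that $f$ is constant on $x'+(V')^\perp$. By (\ref{eq:restr}) applied to $V'$, every coset $D\ne V'$ of $V'$ satisfies
\begin{equation}\label{eq:cancel}
\sum_{C\subseteq D}f_C(x')=f_D(x')=0.
\end{equation}
Note also that $|f_C(x')|=|f_C(x)|$ for every $C$.

In each such $D$ that meets $A$, mark one coset $C\subseteq D$ of maximum weight. Let $\cal U$ be the family of all unmarked cosets $C$, including those contained in $V'$, and let $E$ be the set of elements of $A$ in these cosets. Every element of $E$ grows by factor 2 from $V$ to $V'$.

By (\ref{eq:cancel}), a marked coset contributes no more to $\lambda(x)$ than the unmarked cosets in the same $D$ do together. Hence $\sum_{C\in\cal U}|f_C(x)|\ge\lambda(x)/2$, and
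$$\sum_{C\in\cal U}4t_C\ge\lambda(x)/2-\lambda'(x)\ge\lambda(x)/4.$$
Therefore $\dim V'-\dim V\le48\sum_{C\in\cal U}t_C$, which is the required bound.
\end{proof}

We can now combine Lemmas \ref{lem:key}, \ref{lem:stable} and \ref{lem:double} to obtain the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a Boolean function of sparsity $s$ and spectral norm $M$. Then (i) $\dim f\le10^5M\log(2s/M^2)$, (ii) $\dim f=O(\sqrt s)$, and (iii) if $f$ equals $-1$ on a fraction $\delta\in(0,1/2]$ of its inputs, then $\dim f=O(\sqrt{s\delta}\log(1/\delta))$.
\end{theorem}
\begin{proof}
We first prove Part (i). Take $V_1\supseteq V_2\supseteq\cdots$ from Lemma \ref{lem:stable}. Starting with $W_0=V_1$, apply Lemma \ref{lem:double} repeatedly. This gives subspaces $W_0\subset\cdots\subset W_N$ with $A\subseteq W_N$, and sets $E_0,\ldots,E_{N-1}$, such that
\begin{equation}\label{eq:total}
\dim f\le\dim W_N\le51M+48\sum_{i=0}^{N-1}\sum_{\alpha\in E_i}\frac{\hat f(\alpha)^2}{\|f_{\alpha+W_i}\|_1}.
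\end{equation}
For $r\ge0$, let $S_r$ be the part of the double sum formed by the pairs $(i,\alpha)$ for which $\alpha$ belongs to exactly $r$ of the sets $E_0,\ldots,E_{i-1}$. Each $\alpha$ contributes at most one term to $S_r$, and by (\ref{eq:mono}) this term is at most $|\hat f(\alpha)|$. Thus, $S_r\le M$.

For $r\ge400$ we can do better. Let $k\ge1$ be the largest integer with $100\cdot4^k\le r$, and let $L=L_k$. Then $L^{100}\le2^r$ and $L>2^{r/400}$. Let $X$ be the set of Lemma \ref{lem:key} for $V=V_{k+1}$ and the chain $W_0\subset\cdots\subset W_N$. If $(i,\alpha)$ contributes to $S_r$, then $\alpha\notin W_i$ and
$$w(\alpha+W_i)\ge2^rw(\alpha+W_0)\ge L^{100}w(\alpha+V_{k+1}).$$
So either $\alpha\in X$ or $\|f_{\alpha+W_i}\|_1>L/M$. Since $\mu(X)\le1/(2L)$, we obtain
$$S_r\le w(X)+M/L\le\sqrt{s\mu(X)}+\sqrt s/L\le2\sqrt{s/L}\le2\sqrt s\cdot2^{-r/800}.$$

Let $\theta=\log(2s/M^2)\ge1$ and $r_0=\lceil400(\theta+1)\rceil$. Then $2\sqrt s\cdot2^{-r_0/800}\le M$, and so
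$$\sum_{r\ge0}S_r\le M\Big(r_0+\sum_{j\ge0}2^{-j/800}\Big)\le M(400\theta+401+1200)\le2001M\theta.$$
By (\ref{eq:total}), $\dim f\le51M+48\cdot2001M\theta\le10^5M\theta$.

For the other two parts, let $\phi(t)=t\log(128s/t^2)$. This function is increasing for $0<t\le4\sqrt s$, and Part (i) implies that $\dim f\le10^5\phi(M)$. Part (ii) follows because $M\le\sqrt s$ and $\phi(\sqrt s)=7\sqrt s$.

In Part (iii), $f$ is nonconstant, so $M\le1+\ell(f)\le2\ell(f)$. Moreover, $\mu(A\setminus\{0\})=4\delta(1-\delta)$, so $\ell(f)\le2\sqrt{s\delta}$. Hence $\phi(M)\le\phi(4\sqrt{s\delta})=4\sqrt{s\delta}\log(8/\delta)$, as required.
\end{proof}

In the language of \cite{CGJRS}, Part (ii) reads as follows. Consider a {\sc MaxLin2} system of $m$ equations in $n$ variables which is {\em reduced}, i.e., its left-hand sides are nonempty, distinct and of rank $n$. The {\em excess} of an assignment is the weight it satisfies minus half of the total weight. If the excess takes only two values, then $n=O(\sqrt m)$. Indeed, an affine rescaling turns the excess into a Boolean function of dimension $n$ and sparsity at most $m+1$.

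\section{Open Problems}\label{sec:disc}

We have made no attempt to optimize the constants in Theorem \ref{thm:main}. What is the supremum of $\dim f/\sqrt s$ over all Boolean functions?

The arguments of Section \ref{sec:str} only need $|f|\le1$, whereas Lemma \ref{lem:twxz} uses the identity $f^2=1$. We do not know whether integrality of the coefficients can take the place of this identity. Consider a reduced {\sc MaxLin2} system with positive integral weights, in which every assignment has excess between $-k$ and $k$. Parseval's identity gives $m\le4k^2$, and so $n=O(k\log k)$ by \cite{CGJKR}. Is it true that $n=O(k)$?

Finally, the dimension cannot be bounded in terms of $M$ alone, as the case $a=0$ of Proposition \ref{prop:low} shows. This leaves room for an approximate statement. Does every Boolean function have all but $\varepsilon$ of its mass in a subspace of dimension at most $c_\varepsilon M$, where $c_\varepsilon$ depends only on $\varepsilon$?

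\end{document}
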